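# Mesyan's conjecture up to a constant factor, and a polynomial threshold for the L'vov–Kaplansky conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a nonzero complex multilinear polynomial of degree $m$ in noncommuting variables. We prove that every traceless $n\times n$ matrix is a value of $f$ once $n\ge Cm$, where $C$ is an absolute constant. This is Mesyan's conjecture up to the value of $C$, and the linear order is optimal. In the same range we prove the L'vov–Kaplansky conjecture for all sums of commutators. For arbitrary $f$ we prove it when $n\ge m^{C}$.

## 1. Introduction

Write $M_n=M_n(\mathbb C)$, and let $\mathfrak{sl}_n$ be the space of traceless matrices. A multilinear polynomial of degree $m$ is a linear combination of the words $x_{\sigma(1)}\cdots x_{\sigma(m)}$, $\sigma\in S_m$. Its set of values on $M_n$ is denoted by $f(M_n)$.

The **L'vov–Kaplansky conjecture** says that $f(M_n)$ is always a vector space. **Mesyan's conjecture** [M] says that $f(M_n)\supseteq\mathfrak{sl}_n$ if $f\ne0$ and $n\ge m-1$. A linear lower bound on $n$ is necessary, because the standard polynomial of degree $2n$ vanishes on $M_n$.

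The best previous results are as follows.

- The L'vov–Kaplansky conjecture holds for $n=2$ (Kanel-Belov, Malev and Rowen [KMR]) and for $m\le3$ (Vitas [V1], completing work of Dykema and Klep [DK]).
- Mesyan's conjecture holds for $m\le4$ [M, BW, FMS].
- Vitas [V2] recently proved that for each $m$ there is an integer $N_m$ such that $f(M_n)$ is $\mathfrak{sl}_n$ or $M_n$ for every nonzero $f$ of degree $m$ and every $n\ge N_m$.

The statement of the last theorem gives no bound on $N_m$. I know of no earlier linear or polynomial threshold for either conjecture.

**Theorem 1.** There is an absolute constant $n_*$ with the following property. Let $f\neq0$ be multilinear of degree $m$, and let $n\ge\max(168m,n_*)$.

- (a) $f(M_n)\supseteq\mathfrak{sl}_n$.
- (b) If $f$ is a sum of commutators, then $f(M_n)=\mathfrak{sl}_n$.
- (c) Otherwise, $f(M_n)$ also contains every matrix of rank at least $21m$.

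Part (b) covers all nonzero multilinear Lie polynomials of degree at least two.

**Theorem 2.** There is an absolute constant $C$ such that $f(M_n)$ is $\mathfrak{sl}_n$ or $M_n$ whenever $f\ne0$ is multilinear of degree $m\ge2$ and $n\ge m^C$.

For fixed $m,n$ these are first-order statements, so both theorems hold over every algebraically closed field of characteristic zero. We do not reach Mesyan's exact bound $m-1$, and we do not prove the L'vov–Kaplansky conjecture for all $n$. In the linear range, the only matrices left undecided have nonzero trace and rank less than $21m$.

**Method.** Dykema and Skripka [DS, Lemma 2.1], using a construction credited to Dyer, write a traceless diagonal matrix as $[B,B^*D]$. Here $B$ is a shift and $D$ records the partial sums of the eigenvalues. Thus evaluation on weighted shifts turns the commutator equation into a scalar difference equation $\lambda=(1-z)w$.

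We apply this idea to an arbitrary $f$. The resulting difference equation can be solved recursively, and the difficulty is to make the solution periodic. We show that the weights can steer the recursion between generic states in $O(m)$ steps. The reason is that the exponents of its symbol lie on an ellipsoid (Lemma 4).

Cyclic shifts were used in degree three in [DK, V1]. Lemma 3 is a version of the familiar block argument for commutators (see, for example, [JOS]). No result of [V2] is used.

## 2. Good values

The case $m=1$ is trivial. Put $d=m-1\ge1$ and call the variables $x_1,\dots,x_d,y$.

A polynomial is a sum of commutators exactly when its coefficients sum to zero on each class of cyclically equivalent words. After renaming the variables, we may therefore assume:

- the word $x_1\cdots x_dy$ has nonzero coefficient;
- if $f$ is not a sum of commutators, the coefficients of the rotations of this word have nonzero sum.

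Write
$$f=h(x_1,\dots,x_d)\,y+(\text{words not ending in }y).$$
Call a matrix **good** if it equals $f(X,Y)$ for some $X=(X_1,\dots,X_d)$ and $Y$ with $h(X)$ invertible. Good matrices are closed under similarity and scalar multiplication. By Chevalley's theorem they form a constructible set.

**Lemma 3.** A block matrix whose diagonal blocks are good is good.

*Proof.* It suffices to treat two diagonal blocks $f(X',Y')$ and $f(X'',Y'')$. For $s\ne0$ put $X=X'\oplus sX''$, and give $Y$ the diagonal blocks $Y'$ and $s^{-d}Y''$. Then $h(X)$ is invertible and $f(X,Y)$ has the required diagonal blocks.

Write $f$ as a sum of monomials $a(x)\,y\,b(x)$. The off-diagonal blocks of $f(X,Y)$ are
$$\sum s^{\deg b}a(X')Y_{12}\,b(X''),\qquad \sum s^{\deg a}a(X'')Y_{21}\,b(X').$$
As a polynomial in $s$, the first linear map has constant term $Y_{12}\mapsto h(X')Y_{12}$. The second has leading coefficient $Y_{21}\mapsto h(X'')Y_{21}$. Hence both are invertible for all but finitely many $s$, and the off-diagonal blocks can be prescribed. ∎

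## 3. Weighted shifts

### 3.1. The difference equation

Fix integers $e_1,\dots,e_d$, called the steps, and put $L=\sum e_i$. Index the matrix units $E_{u,v}$ of $M_N$ by $\mathbb Z/N$, and set
$$X_i=\sum_v x_i(v)E_{v,v+e_i},\qquad Y=\sum_v y(v)E_{v+L,v}.$$
Every multilinear word has a unique expression
$$x_{\pi(j+1)}\cdots x_{\pi(d)}\;y\;x_{\pi(1)}\cdots x_{\pi(j)},\qquad \pi\in S_d,\quad 0\le j\le d.$$
Let $c_{\pi,j}$ be its coefficient in $f$. Put $s_j(\pi)=e_{\pi(1)}+\dots+e_{\pi(j)}$, and define $p(\pi)\in\mathbb Z^d$ by $p_{\pi(j)}(\pi)=s_{j-1}(\pi)$.

Identify the diagonal matrices with $\mathbb C[z]/(z^N-1)$, as a vector space, by $E_{v,v}\leftrightarrow z^v$. Multiplying matrix units shows that the word $(\pi,j)$ takes the value
$$\sum_v y(v)\prod_i x_i(v+p_i(\pi))\;z^{v+s_j(\pi)}.\tag{1}$$

For the rest of Section 3 the steps are positive. Put
$$c_\pi(z)=\sum_jc_{\pi,j}z^{s_j(\pi)},\qquad g=\gcd_\pi c_\pi,\qquad b_\pi=c_\pi/g=\sum_s b_{\pi,s}z^s .$$
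Since $c_{\rm id}(0)\ne0$, both $g(0)$ and $b_{\rm id}(0)$ are nonzero. Let $R=\max\deg b_\pi\le L$. By (1),
$$f(X,Y)=g(z)\sum_uP_uz^u,\qquad P_u=\sum_{\pi,s}b_{\pi,s}\,y(u-s)\prod_ix_i(u-s+p_i(\pi)).\tag{2}$$
For $f=[x_1,y]$ and $e_1=1$, this is the cyclic form of the equation in [DS].

Let $F_u(x)$ be the coefficient of $y(u)$ coming from the terms with $s=0$ in $P_u$. Then $h(X)=g(0)\sum_uF_u(x)E_{u,u+L}$. So $h(X)$ is invertible exactly when all $F_u(x)\neq0$.

### 3.2. Coprimality of the symbols

For $t=(t_1,\dots,t_d)$ define
$$B_0(t,z)=\sum_\pi t^{p(\pi)}b_\pi(z),\qquad B_i(t,z)=\sum_\pi t^{p(\pi)}z^{-p_i(\pi)}b_\pi(z)\quad(1\le i\le d).$$

**Lemma 4.** The points $p(\pi)$ are distinct, and no three are collinear. For generic $t$, the Laurent polynomials $B_0(t,z),\dots,B_d(t,z)$ generate the unit ideal of $\mathbb C[z^{\pm1}]$.

*Proof.* The order of the coordinates of $p=p(\pi)$ determines $\pi$. The intervals $[p_i,p_i+e_i]$ tile $[0,L]$. Integrating $\xi^2$ over them gives
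$$\sum_i e_i\Big(p_i+\frac{e_i}2\Big)^2=\frac{L^3}3-\sum_i\frac{e_i^3}{12}.$$
Thus all the points lie on one ellipsoid, which proves the first assertion.

For the second, it suffices to show that the $B_i$ have no common irreducible factor $H$ in $\mathbb C[t^{\pm1},z^{\pm1}]$. Gauss's lemma then gives a Bézout identity over $\mathbb C(t)$, which can be specialized at generic $t$.

Suppose that $H$ exists. Regard all polynomials as Laurent polynomials in $t$ over an algebraic closure $k$ of $\mathbb C(z)$. The $b_\pi$ are coprime, so $H$ is not a monomial in $t$. Its Newton polytope therefore has an edge, with primitive direction $\mu\in\mathbb Z^d$.

Choose a real linear functional that attains its maximum on this polytope exactly on that edge. Such functionals form a nonempty open subset of $\mu^\perp$, so we may also require its kernel on $\mathbb Z^d$ to be $\mathbb Z\mu$. Write $\operatorname{in}(\cdot)$ for the sum of the terms that maximize this functional. This operation is multiplicative.

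Up to a unit, $\operatorname{in}(H)=Q(t^\mu)$, where $Q\in k[T]$ is nonconstant and $Q(0)\ne0$. The exponents of $\operatorname{in}(B_0)$ are collinear, so there are at most two. There are exactly two, because $\operatorname{in}(H)$ divides $\operatorname{in}(B_0)$. Hence, up to units,
$$\operatorname{in}(B_0)=t^{q\mu}-a,\qquad \operatorname{in}(B_i)=t^{q\mu}-az^{q\mu_i}$$
for some $q\ge1$ and $a\in k^\times$. A root $\theta$ of $Q$ satisfies $\theta^q=a=az^{q\mu_i}$ for every $i$. This forces $\mu=0$, a contradiction. ∎

### 3.3. Periodic solutions

**Proposition 5.** Let $N\ge6L$, and let $\lambda\in\mathbb C^{\mathbb Z/N}$ satisfy $\lambda_u=1$ for $0\le u<6L$. Then $P=\lambda$ has a solution at which $h(X)$ is invertible and the differential of $P=(P_u)$ is surjective.

*Proof.* We first work with sequences on $\mathbb Z$. The **state at $a$** is the list of variables
$$x_i(v)\quad(a-L\le v<a+L),\qquad y(v)\quad(a-R\le v<a).$$
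Consider a segment of equations $P_u=\lambda_u$, $a\le u<b$. Assume that $b-a\ge3L$ and that the first $3L$ right-hand sides equal $1$. These equations involve only the states at $a$ and $b$ and the **interior variables**
$$x_i(v)\quad(a+L\le v<b-L),\qquad y(v)\quad(a\le v<b-R).$$
Interior variables occur in no equation outside the segment.

Call a solution of the segment *regular* if $F_u\ne0$ for $a\le u<b$ and the Jacobian with respect to the interior variables is surjective.

*Step 1: a regular solution exists.* Choose $t\in(\mathbb C^\times)^d$ as in Lemma 4, such that also $B_0(t,\cdot)$ has degree $R$ and does not vanish at $0$ or $1$. These are generic conditions, since the $p(\pi)$ are distinct and the $b_\pi$ are coprime.

Put $\tau=t_1\cdots t_d$ and $x_i(v)=t_i^v$. Set $y(v)=\tau^{-v}/B_0(t,1)$ for $v<a+3L$. Then the first $3L$ equations hold. Since $F_u=\tau^uB_0(t,0)\ne0$, we can solve the remaining equations recursively for $y$.

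Suppose that all interior partial derivatives of $\sum_{a\le u<b}\phi_uP_u$ vanish at this solution. We must show that $\phi=0$. Let $(S\phi)_v=\phi_{v+1}$. Differentiation in $y(v)$ gives
$$(B_0(t,S)\phi)_v=0\qquad(a\le v<b-R).$$
This recurrence has order $R$ and nonzero extreme coefficients. So $\phi$ extends to a solution of it on all of $\mathbb Z$. Differentiation in $x_i(v)$ gives
$$(B_i(t,S)\phi)_v=0\qquad(a+L\le v<a+2L).$$
The sequence $B_i(t,S)\phi$ satisfies the same recurrence as $\phi$ and has $L\ge R$ consecutive zeros. It therefore vanishes identically. Lemma 4 now gives $\phi=0$.

*Step 2: closing the circle.* By the implicit function theorem, the pairs of end states of regular solutions contain a nonempty Euclidean open set. They form a constructible set, so they contain a dense Zariski open set.

Apply this to the segments $[0,3L)$ and $[3L,N)$. Two dense open sets intersect. Hence there are states $\Sigma,\Sigma'$ such that the first segment has a regular solution from $\Sigma$ to $\Sigma'$, and the second has one from $\Sigma'$ to $\Sigma$.

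Together these give an $N$-periodic solution with all $F_u\ne0$. Its Jacobian in the interior variables of the two segments is block diagonal with surjective blocks. ∎

### 3.4. Blocks of prime size

**Lemma 6.** For every prime $N>3d$, with at most one exception, there are positive steps with $L\le3d$ such that $c_{\rm id}$ vanishes at no primitive $N$th root of unity.

*Proof.* Write $c_j=c_{{\rm id},j}$, and let $k$ be the largest index with $c_k\ne0$. If $k=0$, take all steps equal to $1$.

Otherwise take $e_i=1$ for $i\ne k$, and $e_k=a-k+1$ with $k\le a\le3k-2$. Then $L\le3d$ and
$$c_{\rm id}(z)=q(z)+c_kz^a,\qquad q(z)=\sum_{j<k}c_jz^j,\qquad q(0)\neq0.$$

Suppose $q$ is nonconstant. Then $q(z)\bar q(1/z)-|c_k|^2$ is a nonzero Laurent polynomial with at most $2k-2$ roots. Every root of $c_{\rm id}$ on the unit circle is among them, for every choice of $a$. A given primitive $N$th root of unity is a root of $c_{\rm id}$ for at most one of the $2k-1$ choices of $a$. So some choice works.

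Suppose $q$ is constant, and take $a=k$. This fails only if $-c_0/c_k$ is a primitive $N$th root of unity, which excludes at most one prime. ∎

Call $N$ **admissible** if it is a nonexceptional prime and $N\ge21d$.

**Corollary 7.** The zero matrix is good in every size $N\ge6d$. For admissible $N$ the following hold.

- (i) If $f$ is a sum of commutators, every traceless diagonalizable matrix in $M_N$ is good.
- (ii) Otherwise, the good diagonal matrices contain a Euclidean neighbourhood, in the space of diagonal matrices, of each nonzero scalar matrix. They also contain such a neighbourhood of some matrix supported on the first $21d$ coordinates.

*Proof.* For the first assertion, use Proposition 5 with all steps equal to $1$, and then replace $Y$ by $0$.

For admissible $N$ use the steps of Lemma 6. By (2) and Proposition 5, $g\lambda'$ is good for every $\lambda'$ near any $\lambda$ allowed in that proposition. Recall that $g$ divides $c_{\rm id}$.

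In case (i), $z=1$ is the only common root of $g$ and $z^N-1$. Multiplication by $g$ therefore maps onto the traceless diagonal matrices and kills $\lambda=\sum_uz^u$. Thus all small traceless diagonal matrices are good. Scaling and conjugation finish this case.

In case (ii), $c_{\rm id}(1)\ne0$, so multiplication by $g$ is invertible. Taking $\lambda=\sum_uz^u$ gives a neighbourhood of $g(1)I$, which we may rescale. Taking $\lambda=\sum_{0\le u<6L}z^u$ gives a neighbourhood of a polynomial of degree less than $7L\le21d$. ∎

## 4. Three lemmas on diagonal blocks

For $A\in M_n$, put $r(A)=\min_\lambda\operatorname{rank}(A-\lambda I)$. The description of corners in the next lemma is a special case of the Sá–Thompson interlacing theorem. We include a proof.

**Lemma 8.** Let $N\le n/3$, let $\lambda$ attain $r=r(A)$, and put $s=\min(r,N)$. There is an $s$-dimensional subspace $W$ with $\dim(W+AW)=2s$. The $N\times N$ principal corners of the conjugates of $A$ are exactly the matrices in
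$$\mathcal V=\{\lambda I+B:\operatorname{rank}B\le s\}.$$

*Proof.* The property $\dim(W+AW)=2\dim W$ passes to subspaces. Choose $W$ with this property and of maximal dimension $k$. Suppose $k<s$, and put $T=W+AW$.

By maximality, $Av\in T+\mathbb Cv$ for every $v\notin T$. Since $T$ has codimension at least two, comparing $v$, $v'$ and $v+v'$ shows that the coefficient of $v$ is a constant $\lambda'$. Thus $A'=A-\lambda'I$ has range in $T=W\oplus A'W$.

As $\operatorname{rank}A'>k$, there is $u$ with $w=A'u\in W\setminus\{0\}$. Also $\dim\ker A'\ge n-2k$ and $\dim(T\cap\ker A')\le k$. Since $n-3k\ge3$, we can choose $v,v'\in\ker A'$ with $v$ and $u+v'$ independent modulo $T$. Write $W=W_0\oplus\mathbb Cw$, and put
$$W'=W_0+\mathbb C(w+v)+\mathbb C(u+v').$$
Then $W'+A'W'$ contains $T$, $v$ and $u+v'$, so it has dimension $2k+2$. This contradicts maximality and proves the first assertion.

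Now take $\dim W=s$ and $A'=A-\lambda I$. Choose $K\subseteq\ker A'$ of dimension $N-s$ that meets $W\oplus A'W$ trivially. If $s=N$, take $K=0$. If $s=r<N$, such a $K$ exists because $n-2r\ge N-r$.

A projection onto $W\oplus K$ can be prescribed arbitrarily on $A'W$. Hence every endomorphism of $W\oplus K$ that kills $K$ is a corner of $A'$. Up to similarity, these are all the matrices of rank at most $s$. Conversely, every corner of $A'$ has rank at most $s$. ∎

Fix a partition of $n$ into block sizes at most $n/3$. Since $GL_n$ and the varieties $\mathcal V$ are irreducible, Lemma 8 has the following consequence.

> $(*)$ Given a dense constructible subset of $\mathcal V$ for each block, a generic conjugate of $A$ has each diagonal block in the corresponding subset.

Note that the diagonalizable elements of $\mathcal V$ are dense in it.

**Lemma 9.** Let $n=N_1+\dots+N_k$ with $2\le N_i\le n/3$. Every $A\in\mathfrak{sl}_n$ is similar to a matrix whose diagonal blocks of these sizes are traceless and diagonalizable.

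*Proof.* If $r(A)\le1$, then $A$ is similar to $0$, to $E_{1,n}$, or to $\lambda(I-J)$, where $J$ is the all-ones matrix. Each of these has the required form.

Suppose $r(A)\ge2$. By $(*)$, a generic conjugate has diagonalizable diagonal blocks. It also has $\operatorname{rank}A_{ki}\ge2$ for all $i<k$. Indeed, each of these conditions is open, and it is nonempty by the first assertion of Lemma 8.

We use the pole assignment theorem [W]: if $\ker\Gamma$ contains no nonzero $B$-invariant subspace, then $B+Z\Gamma$ can be given any monic characteristic polynomial of the appropriate degree by a choice of $Z$. It implies the following claim.

*If $B$ is diagonalizable, $\operatorname{rank}\Gamma\ge2$ and $c\in\mathbb C$, then $B+Z\Gamma$ is diagonalizable for generic $Z$ in the hyperplane $\operatorname{tr}(Z\Gamma)=c$.*

To see this, let $K$ be the largest $B$-invariant subspace of $\ker\Gamma$. On $K$ the operator $B+Z\Gamma$ equals $B$. The quotient by $K$ has dimension at least two, and its eigenvalues can be chosen freely subject to a fixed sum. So they can be made distinct and different from the eigenvalues of $B|_K$. This is an open condition, and it implies diagonalizability.

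For $i=1,\dots,k-1$ in turn, conjugate by $I+Z$, with $Z$ in block position $(i,k)$. This replaces
$$A_{ii}\ \text{by}\ A_{ii}+ZA_{ki},\qquad A_{kk}\ \text{by}\ A_{kk}-A_{ki}Z.$$
It leaves the other diagonal blocks, and all $A_{kj}$ with $j<k$, unchanged. Choose $Z$ generic subject to the new $i$th block being traceless. By the claim and its transpose, both new blocks are diagonalizable. At the end, the last block is traceless too. ∎

**Lemma 10.** Let $A\in M_n$ have rank $r$, and let $n=N_1+\dots+N_7$ with $N_1,\dots,N_6\ge r$ and $N_7\ge1$. Then $A$ is similar to a matrix whose first six diagonal blocks are zero and whose seventh is $(\operatorname{tr}A)E_{1,1}$. If $\operatorname{tr}A=0$, the seventh block may be omitted.

*Proof.* Assume $r\geq1$. Factor $A=UV$ through $\mathbb C^r$, with $U$ injective and $V$ surjective, and put $M=VU$. The similarity class of $A$ is determined by $M$ and $n$. Indeed, $A$ and $M$ have the same Jordan blocks at nonzero eigenvalues, and $\operatorname{rank}A^{j+1}=\operatorname{rank}M^j$ for $j\ge0$.

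The traceless matrix $M-(\operatorname{tr}A)E_{1,1}$ is similar to a matrix with zero diagonal, so it is a sum of two nilpotent matrices. Each nilpotent matrix is a sum of two square-zero matrices: take alternate entries of its Jordan form. Hence
$$M=M_1+\dots+M_4+(\operatorname{tr}A)E_{1,1},\qquad M_i^2=0.$$
We choose matrices $U_i$ of size $N_i\times r$ and $V_i$ of size $r\times N_i$ as follows.

- For $i\le4$, pad a rank factorization of $M_i$ with zeros. Then $V_iU_i=M_i$ and $U_iV_i=0$.
- Take $U_5$ injective and $V_5=0$. Take $V_6$ surjective and $U_6=0$.
- Take $U_7=(\operatorname{tr}A)E_{1,1}$ and $V_7=E_{1,1}$.

Stack the $U_i$ into a block column $U'$ and the $V_i$ into a block row $V'$. Then $U'$ is injective, $V'$ is surjective and $V'U'=M$. So $U'V'$ is similar to $A$ and has the required diagonal blocks. ∎

## 5. Proof of Theorem 1

We use Vinogradov's theorem with almost equal summands [MMS]: for fixed $\theta>11/20$, every sufficiently large odd $n$ is a sum of three primes within $n^\theta$ of $n/3$.

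Let $k\in\{4,5,6,7\}$ have the parity of $n$. Subtract from $n$ exactly $k-3$ copies of a prime of size $(1+o(1))n/k$, and apply this theorem to the odd remainder. For $n$ at least an absolute constant $n_*$, this writes $n$ as a sum of $k$ primes, each within $1\%$ of $n/k$.

There are two choices of $k$, and their ranges of primes are disjoint. One choice therefore avoids the exceptional prime of Lemma 6. Since $n\ge168m$, we obtain
$$n=N_1+\dots+N_k,\qquad N_i\text{ admissible},\qquad n/8\le N_i\le n/3.$$

If $f$ is a sum of commutators, all its values are traceless. Lemma 9, Corollary 7(i) and Lemma 3 show that every traceless matrix is good. This proves (b), and also (a) for such $f$.

Suppose $f$ is not a sum of commutators, and let $\operatorname{rank}A\ge21d$. For each block use the notation of Lemma 8. Either $\lambda\ne0$ or $s\ge21d$.

Consider the affine space of matrices $\lambda I+D$, where $D$ is diagonal and supported on the first $s$ coordinates. In either case, Corollary 7(ii) gives a nonempty Euclidean open subset of this space consisting of good matrices. Their conjugates are Zariski dense in $\mathcal V$. By $(*)$ and Lemma 3, $A$ is good. This proves (c).

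It remains to treat traceless $A$ of rank less than $21d$. By Lemma 10, $A$ is similar to a matrix with six zero diagonal blocks, each of size at least $21d$. These blocks are good, so $A$ is good. This proves (a). ∎

## 6. Proof of Theorem 2

In this section *small* means bounded in absolute value by $m^{O(1)}$, with an absolute implied constant.

**Proposition 11.** If $f$ is not a sum of commutators, there is a small $N$ such that every diagonal matrix in $M_N$ is good.

This implies Theorem 2. By Theorem 1, only such $f$ and matrices of rank less than $21m$ remain. For $n\ge126m+N$, these matrices are good by Lemma 10 with $N_7=N$, Corollary 7 and Lemma 3.

The proof uses clock-and-shift matrices with one varying argument, as in [DK], and the Galois conjugation argument of Beukers and Smyth [BS]. We repeatedly use two elementary facts. A nonzero polynomial of small degree is nonzero at some point with small integer coordinates. A set of primes of small cardinality omits some small prime.

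*Proof of Proposition 11.*

**Step 1: reduction to nonvanishing.** For a word $\sigma=(\pi,j)$ there is a $(d+1)\times d$ matrix $A_\sigma$, with entries $0$ and $1$, such that
$$A_\sigma e=(p(\pi),s_j(\pi))\qquad\text{for all steps }e\in\mathbb Z^d.$$
Its $(a,b)$ entry, for $a\le d$, records whether $b$ precedes $a$ in $\pi$. Hence the top $d\times d$ part of any difference $A_{\sigma'}-A_\sigma$ is skew-symmetric.

Let $\boldsymbol\mu_q$ be the group of $q$th roots of unity. For $(t,\rho)\in\boldsymbol\mu_q^{d+1}$, take the weights
$$x_i(v)=t_i^v,\qquad y(v)=(t_1\cdots t_d\,\rho)^{-v}\qquad(v\in\mathbb Z/q).$$
By (1), the word $\sigma$ takes the value $(t,\rho)^{A_\sigma e}D_\rho$, where $D_\rho=\operatorname{diag}(\rho^{-u})$. The matrices $D_\rho$ span the diagonal matrices, and the $X_i$ do not depend on $\rho$.

We take a tensor product of five such substitutions, of prime sizes $q_0,\dots,q_4$. Factor $0$ has steps $\mathbf 1=(1,\dots,1)$. For $1\le l\le4$, factor $l$ has steps $e^l\in\mathbb Z^d$ and parameters $(t,\rho)=\zeta_l^{(\beta^l,\kappa_l)}$. Here $\zeta_l$ is a primitive $q_l$th root of unity, $\beta^l$ is a fixed integer row vector, and $\kappa_l$ ranges over $\mathbb Z/q_l$. Put
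$$\chi_\kappa(\sigma)=\prod_{l=1}^4\zeta_l^{(\beta^l,\kappa_l)A_\sigma e^l},\qquad G_\kappa(w)=\sum_\sigma c_\sigma\chi_\kappa(\sigma)\,w^{A_\sigma\mathbf 1},\qquad w=(t,z).$$
By linearity in $Y$, it suffices to choose small primes and one $t\in\boldsymbol\mu_{q_0}^d$ such that
$$G_\kappa(t,\rho)\ne0\qquad\text{for all }\kappa\text{ and all }\rho\in\boldsymbol\mu_{q_0}\cup\{0\}.\tag{3}$$
The value $\rho=0$ selects the words ending in $y$, and so ensures that $h(X)$ is invertible.

The exponents $A_\sigma\mathbf 1$ are distinct. Thus all $G_\kappa$ have the same support $\mathcal S$, independent of our choices. Steps 2–4 arrange that no $G_\kappa$ has a factor $w^\nu-1$ with $\nu=(\nu_t,\nu_z)$ primitive and $\nu_z>0$.

**Step 2: the possible directions.** Let $\mathcal N$ be the set of primitive $\nu$, with $\nu_z>0$ and $\nu_t\ne0$, for which $w^\nu-1$ divides some Laurent polynomial with support $\mathcal S$.

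We have $|\mathcal N|\le2d$. To see this, project $\operatorname{conv}\mathcal S$ to the plane by $\nu\mapsto(\psi(\nu_t),\nu_z)$, where $\psi$ is a real linear form injective on $\mathbb Q^d$. Each $\nu\in\mathcal N$ gives a segment Minkowski summand, hence a nonhorizontal edge of the projected polygon. Distinct $\nu$ give distinct slopes. The vertices have integer heights in $[0,d]$, so there are at most $2d$ such edges.

Divisibility by $w^\nu-1$ means that the coefficients sum to zero on every line parallel to $\nu$. By Lemma 4, such a line contains at most two points of $\mathcal S$. Each $\nu\in\mathcal N$ therefore partitions the words occurring in $f$ into pairs $(\sigma,\sigma')$. Order each pair so that
$$D=A_{\sigma'}-A_\sigma=\begin{pmatrix}K\\ \ell\end{pmatrix}$$
has $D\mathbf 1$ equal to a positive multiple of $\nu$. The entries of $D$ lie in $\{0,\pm1\}$. The matrix $K$ is nonzero and skew-symmetric, and the row $\ell$ is nonzero.

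If $w^\nu-1$ divides $G_\kappa$, then every pair satisfies
$$\chi_\kappa(\sigma')/\chi_\kappa(\sigma)=-c_\sigma/c_{\sigma'}.\tag{4}$$

**Step 3: choosing the steps.** We divide $\mathcal N$ into two types.

*Type I: two pairs for $\nu$ have different matrices $D,D'$.* Select two such pairs. Their matrices are not proportional, in view of their entries and the sign convention. The polynomial
$$\Delta_\nu(e,\beta)=(\beta Ke)(\ell'e)-(\beta K'e)(\ell e)$$
is nonzero. For suppose it vanishes. If $\ell,\ell'$ are proportional, then so are $D,D'$. If they are not, then $\ell e$ divides every entry of $Ke$, so $K$ has rank one. This is impossible for a skew-symmetric matrix.

Choose small $e^1,\beta^1$ at which all the $\Delta_\nu$ are nonzero.

*Type II: all pairs for $\nu$ have the same matrix $D_\nu$.* Select one pair, and write $K_\nu,\ell_\nu$ for the parts of $D_\nu$.

On the support of $D_\nu$, each zero-one matrix $A_\sigma$ with $c_\sigma\ne0$ equals one of two complementary patterns. For another $\nu'$ of type II, the restriction of $D_{\nu'}$ to this support is therefore $0$ or $\pm D_\nu$. By symmetry, overlapping supports force $D_{\nu'}=\pm D_\nu$, and hence $\nu'=\nu$. In particular, the rows $\ell_\nu$ have disjoint supports.

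For each $\nu$ of type II, choose a nonzero entry $(a,b)$ of $K_\nu$. Suppose that rows $a$ and $b$ of $K_\nu$ lie in the span of some collection of the $\ell_{\nu'}$. Then $a$ and $b$ belong to the supports of members of that collection. These two members are different, because $K_\nu$ has zero diagonal.

Accordingly, whenever $a$ and $b$ lie in the supports of two different rows $\ell_{\nu'}$, draw an arrow from $\nu$ to one of their two indices that is different from $\nu$. This loopless graph has out-degree at most one, so it has a proper colouring with three colours $l=2,3,4$.

Let $V_l$ be the common kernel of the $\ell_\nu$ of colour $l$. By construction, $K_\nu$ does not vanish on $V_l$ when $\nu$ has colour $l$. The space $V_l$ has a basis with entries in $\{0,\pm1\}$. We can therefore choose small integer vectors $e^l,\beta^l$ such that
$$\ell_\nu e^l=0,\qquad \beta^lK_\nu e^l\ne0\qquad\text{for all }\nu\text{ of colour }l.$$

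**Step 4: choosing $q_1,\dots,q_4$.** Choose distinct small primes with the following properties.

1. They exceed the absolute values of all the nonzero integers $\Delta_\nu(e^1,\beta^1)$ and $\beta^lK_\nu e^l$ obtained in Step 3.
2. For each selected pair, $-c_\sigma/c_{\sigma'}$ does not lie in $\boldsymbol\mu_{q_1q_2q_3q_4}\setminus\{1\}$.
3. The Laurent polynomial
$$c(\rho_1,\dots,\rho_4)=\sum_jc_{{\rm id},j}\prod_{l=1}^4\rho_l^{\,e^l_1+\dots+e^l_j}$$
has no zero on $\boldsymbol\mu_{q_1}\times\dots\times\boldsymbol\mu_{q_4}$.

For property 2, exclude one prime divisor of the order of each ratio that is a nontrivial root of unity.

For property 3, start from $c(1,1,1,1)\ne0$ and choose the primes successively. At stage $l$ there is a small number of Laurent polynomials $c(\rho_1,\dots,\rho_{l-1},z,1,\dots,1)$ to consider. Each has small degree and is nonzero at $z=1$. Each of their roots excludes at most one prime.

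Fix $\kappa$. For $\nu$ of type I, the $q_1$-components of the left side of (4) cannot be trivial for both selected pairs, since that would imply $q_1\mid\Delta_\nu(e^1,\beta^1)$. For $\nu$ of type II and colour $l$, the $q_l$-component is nontrivial. By property 2, equation (4) fails for some pair in both cases.

Property 3 shows that the coefficient of $t^{p({\rm id})}$ in $G_\kappa(t,1)$ is nonzero, so $z-1\nmid G_\kappa$. Thus no $G_\kappa$ has a factor $w^\nu-1$ with $\nu$ primitive and $\nu_z>0$.

**Step 5: choosing $q_0$ and $t$.** Factor all the $G_\kappa$ in the Laurent polynomial ring. There is a small number of irreducible factors. Normalize each to be a polynomial divisible by no variable; their degrees are then small. Consider the factors that involve $z$.

A factor with one-dimensional Newton polytope is associated to $w^\nu-\theta$ with $\nu$ primitive, and $\theta\ne1$ by Step 4. We require the odd prime $q_0$ to differ from the order of every such $\theta$. These factors then have no zeros in $\boldsymbol\mu_{q_0}^{d+1}$.

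Let $H$ be a factor whose Newton polytope has dimension at least two. Choose a field automorphism $\alpha$ of $\mathbb C$ that squares the $q_0$th roots of unity. Apply it to the coefficients of $H$, and put
$$H^*(w)=H^\alpha(w_1^2,\dots,w_{d+1}^2).$$
Every zero of $H$ in $\boldsymbol\mu_{q_0}^{d+1}$ is a zero of $H^*$.

We claim that $H\nmid H^*$. Let $\Lambda$ be the lattice generated by the differences of the exponents of $H$. After dividing $H$ by a monomial, we have $H\in\mathbb C[\Lambda]$ and $H^*\in\mathbb C[2\Lambda]$. The element $H$ is irreducible in $\mathbb C[\Lambda]$. If it divided $H^*$, it would do so in this subring, as one sees by splitting the quotient along cosets of $\Lambda$.

There are at least four characters $\Lambda\to\{\pm1\}$. They act on $\mathbb C[\Lambda]$ and fix $H^*$. They take $H$ to pairwise nonassociated irreducibles, because the exponent differences of $H$ generate $\Lambda$. The product of four of these would divide $H^*$. This is impossible, since the Newton polytope of $H^*$ is only twice that of $H$. The claim follows.

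Hence $\operatorname{Res}_z(H,H^*)$ is a nonzero polynomial in $t$ of small degree. Multiply together all these resultants, all factors independent of $z$, and all the nonzero polynomials $G_\kappa(t,0)$. The degree of this product has a small bound that does not depend on $q_0$.

Choose $q_0$ small, larger than this bound, and subject to the exclusions above. The product cannot vanish on the whole grid $\boldsymbol\mu_{q_0}^d$. Any $t$ in the grid at which it is nonzero satisfies (3). This proves Proposition 11 with $N=q_0q_1q_2q_3q_4$, and hence Theorem 2. ∎
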